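\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\title{Greedy bases for primitive linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm builds a base for a finite permutation group by repeatedly fixing a point in a longest orbit. Cameron conjectured that for primitive groups its output is within a constant factor of the minimum base size. We prove that for every primitive linear group, and hence for every basic primitive group of affine type, the output is within an additive constant of the minimum. We also show that the restriction to basic groups cannot be removed.
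\end{abstract}

\section{Introduction}

A \emph{base} for a permutation group $G$ on a finite set is a sequence of points with trivial pointwise stabiliser, and $b(G)$ is the least length of a base. A base is \emph{greedy} if each of its points lies in a longest orbit of the stabiliser of the preceding ones, and it ends as soon as this stabiliser is trivial. We write $\mG(G)$ for the greatest length of a greedy base. Logarithms are to base~2 unless indicated.

Blaha~\cite{Blaha} proved that computing $b(G)$ is NP-hard, that $\mG(G)=O(b(G)\log\log n)$ for $G$ of degree $n$, and that this estimate is sharp. Cameron's Greedy Conjecture~\cite{Cameron} asserts that $\mG(G)=O(b(G))$ when $G$ is primitive. It has been proved for sporadic groups~\cite{dV}, for many actions of alternating and symmetric groups~\cite{dVRD}, and recently, by Huang and Roney-Dougal~\cite{HRD}, for groups of diagonal type. For groups of affine type, Brenner, del Valle and Roney-Dougal~\cite{BdVRD} proved it when $|G|$ is odd. They also refuted the bound $\mG(G)\le4$ that Seress~\cite{Seress} had conjectured for soluble $G$.

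Here we study groups of affine type, with no restriction on their order or composition factors. Such a group is $G=V\rtimes H$, with $H$ irreducible on the finite vector space $V$, and $b(G)=b(H)+1$ and $\mG(G)=\mG(H)+1$. An irreducible linear group is \emph{primitive} if it permutes the summands of no proper direct sum decomposition of $V$. This holds for $H$ whenever $G$ is \emph{basic}, that is, preserves no product structure. Our main theorem proves the conjecture for all these groups, and replaces the constant factor by an additive constant.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that every primitive subgroup $H$ of $\GL_d(q)$, acting on $V=\F_q^d$, satisfies
\[ \mG(H)\le b(H)+c. \]
Furthermore, $\mG(H)\le c$ unless $H$ has a normal subgroup $E$ for which $V$, regarded over its prime field $\F_p$, is a sum of $k$ copies of a module $U$, and one of the following holds.
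\begin{enumerate}
\item[(i)] $E=A_m$ and $U$ is its fully deleted permutation module. Here $b(H)$ and $\mG(H)$ are within $c$ of $\log m/(k\log p)$.
\item[(ii)] $E$ is a quasisimple classical group of dimension $r$ and $U$ is its natural module. Here $b(H)$ and $\mG(H)$ are within $c$ of $r/k$.
\end{enumerate}
\end{theorem}

A basic primitive group is affine, diagonal or almost simple~\cite{Cameron}, and $\mG(G)\le b(G)+1$ in the diagonal case~\cite{HRD}. This gives the following.

\begin{corollary}
There is an absolute constant $c$ such that $\mG(G)\le b(G)+c$ for every basic primitive group $G$ that is not almost simple.
\end{corollary}

The exclusion is necessary: for $S_m$ on pairs, $b(G)\sim 2m/3$ and $\mG(G)\sim 3m/4$ (see~\cite{Cameron}).

The closest earlier results for general primitive linear groups concern $b(H)$. Liebeck and Shalev~\cite{LSbases} showed that it is bounded unless $H$ involves natural modules for alternating or classical groups, and Halasi, Liebeck and Mar\'oti~\cite{HLM} made the estimates explicit. But a bound on $b(H)$ only shows that each greedy step reduces the logarithm of the order of the stabiliser by a fixed proportion. The difficulty is to finish, since a small subgroup can contain so many elements with large fixed spaces that a random vector does not eliminate them. Our main new tool is a bound on the number of such elements in an \emph{arbitrary} small linear group (Lemma~\ref{count}). We combine it with information about the vectors that the algorithm has already chosen. The use of fixed point ratios is familiar from~\cite{LSbases}, and bounding fixed spaces through generation by conjugates is an idea found in~\cite{HLS}. The proof depends on the classification of finite simple groups, and we have not computed~$c$.

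Theorem~\ref{main} does not extend to all irreducible groups, even in multiplicative form. Below, $\log^*$ is the iterated logarithm.

\begin{theorem}\label{sharp}
There are primitive groups $G$ of affine type and arbitrarily large degree $n$ such that $b(G)\le 3$ and every greedy base has length at least $\frac12\log^*n-O(1)$.
\end{theorem}

We do not know whether $\log^*n$ is the true order of growth of $\mG(G)/b(G)$ for primitive groups. We prove Theorem~\ref{main} in Section~\ref{sec:prim} and Theorem~\ref{sharp} in Section~\ref{sec:imprim}.

\section{Greedy bases of primitive linear groups}\label{sec:prim}

Throughout this section $H$ is primitive on $V$. We regard $V$ as a space over $\F_p$, which frees the letter $q$ for other uses. By Clifford's theorem every normal subgroup of $H$ acts homogeneously, and this is the only consequence of primitivity that we need. Fix a greedy base $(x_1,x_2,\dots)$, and let $K_t$ be the stabiliser in $H$ of $x_1,\dots,x_t$. All implied constants are absolute.

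Subsection~\ref{ss:comp} reduces the theorem to three families of groups. Two of these are handled in Subsections~\ref{ss:alt} and~\ref{ss:quad}. The third occupies Subsections~\ref{ss:tensor} and~\ref{ss:nat}.

Put $L=\log|V|$, and for $g\in\GL(V)$ put $\|g\|=\log|V:C_V(g)|$. This function is subadditive and invariant under conjugation and inversion, so $\|[g,h]\|\le2\|g\|$. Call a group $Y\le\GL(V)$ \emph{$(D,\delta)$-thin} if for every $\xi\ge0$ it has at most $D2^{\delta\xi}$ elements with $\|g\|\le\xi$. Dividing two such elements in the same coset shows that
\begin{equation}\label{coset}
\text{if $Y_0\le Y$ is $(D,\delta)$-thin, then $Y$ is $(D|Y:Y_0|,2\delta)$-thin.}
\end{equation}

\begin{lemma}\label{basic}
Let $1\ne K\le\GL(V)$ and let $x$ lie in a longest orbit of $K$.
\begin{enumerate}
\item[(i)] $|K_x|\le\sum_{g\in K}2^{-\|g\|}$.
\item[(ii)] If $\|g\|\ge\mu>0$ for all $1\ne g\in K$, then $\mG(K)\le\lceil\log|K|/\mu\rceil$.
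\item[(iii)] $|K_x|\le|K|^{1-1/b(K)}$.
\item[(iv)] $|K_x|\le|K:Y|\,|Y_y|$ for all $Y\le K$ and $y\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in (i) is the average of $|K_y|$ over $y\in V$. In (ii) it gives $|K_x|-1\le2^{-\mu}(|K|-1)$, which we iterate. For (iii), some point of a minimum base has an orbit of length at least $|K|^{1/b(K)}$. Part (iv) follows from $|K_x|\le|K_y|$.
\end{proof}

\subsection{Components}\label{ss:comp}

We use three facts about a non-abelian finite simple group $T$.
\begin{itemize}
\item It is generated by two elements~\cite{AG}.
\item Each of its elements is a commutator~\cite{LOST}.
\item There is an absolute constant $c_0$ such that if $X\subseteq T$ is a union of conjugacy classes with $|X|>1$, then $X^h=T$ whenever $h\ge c_0\log|T|/\log|X|$ \cite[Theorem~1.1]{LSdiam}.
\end{itemize}

Let $Z$ be a maximal abelian normal subgroup of $H$, let $H_0=C_H(Z)$, and let $R$ be the Fitting subgroup of $H_0$. The following consequences of homogeneity are standard. The group $Z$ spans a field, so $\|z\|=L$ for $1\ne z\in Z$, and $H/H_0$ is cyclic of order at most $L$. We have $R'\le Z=Z(R)$ and $|R:Z|\le L^2$. An element of $H_0$ that centralises $R$ and every component of $H$ lies in $Z$.

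Let $E$ be a component of $H$, and write $\bar E=E/Z(E)$. Then $E$ acts homogeneously. Let $U$ be an irreducible submodule and $F=\End_E(U)$, and identify
\[ V=\Hom_F(W,U),\qquad u=\dim_FU,\quad k=\dim_FW,\quad L=uk\log|F|. \]
The normaliser of $E$ acts $F$-semilinearly. Let $H^\circ$ be the group of $F$-linear elements of $N_H(E)$. These have the form $(a,c)\colon y\mapsto ayc^{-1}$, where $a\in\GL(U)$ normalises $E$ and $c\in\GL(W)$, and the pair is unique up to a common scalar. The elements of the form $(1,c)$ make up $C_H(E)$. We write $\GL(U)\otimes\GL(W)$ for the group of all maps $(a,c)$.

Let $\nu$ denote the codimension of a largest eigenspace over $\bar F$. Triangularising $c$ or $a$ gives
\begin{equation}\label{nu}
\|(a,c)\|\ge\max\{k\nu(a),\,u\nu(c)\}\log|F|.
\end{equation}
The other components act on $W$, and irreducible modules for their product over $\bar F$ are tensor products. So if $u(E')$ is the value of $u$ for the component $E'$, then
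\begin{equation}\label{dims}
k\ge\prod_{E'\ne E}u(E').
\end{equation}

\begin{lemma}\label{short}
If $g\in H$ and $\|g\|<L/8$, then $g$ centralises $R$ and lies in $H^\circ$ for every component $E$. Hence, for every component $E$ and every $1\neq g\in H$,
\begin{equation}\label{min}
\|g\|\ge\tfrac18\min\{u,k\}\log|F|.
\end{equation}
\end{lemma}

\begin{proof}
Each $1\ne f\in R$ either lies in $Z$ or has a non-trivial commutator in $Z$, so $\|f\|\ge L/2$. Thus $[g,R]=1$. Suppose that $E^g\ne E$. For $e,e'\in E$ we have $[e,e']=[e(e^g)^{-1},e']$, so $\|[e,e']\|\le4\|g\|$. Two commutators generate $E$, and $C_V(E)=0$, so $L\le8\|g\|$, a contradiction. If $g$ is not $F$-linear, then its commutator with some scalar is a non-trivial scalar, so $\|g\|\ge L/2$. Now \eqref{min} follows from \eqref{nu}.
\end{proof}

\begin{lemma}\label{normalset}
Let $X(\xi)$ be the image in $\bar E$ of $\{e\in E:\|e\|\le\xi\}$. Then $\log|X(\xi)|\le c_1\xi\log|\bar E|/L$, for an absolute constant $c_1$.
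\end{lemma}

\begin{proof}
We may assume that $|X(\xi)|>1$. Let $h=\lceil c_0\log|\bar E|/\log|X(\xi)|\rceil$. Two generators of $\bar E$ lift to products of $h$ elements with $\|e\|\le\xi$. These lifts generate $E$, so $L\le2h\xi$.
\end{proof}

\begin{proposition}\label{thin}
There are absolute constants $\eps\in(0,1)$ and $L_0$ with the following property. Call a component $E$ \emph{dominant} if $|\bar E|\ge|V|^\eps$. Suppose that $L\ge L_0$ and that $C\trianglelefteq H$ contains no dominant component. Then every subgroup $K$ of $C$ that fixes a non-zero vector is $(1,1/100)$-thin.
\end{proposition}

\begin{proof}
Let $H$ have $s$ components, so $2^s\le L$. Each satisfies $\log|\bar E|\le u^2\log|F|=Lu/k$. By \eqref{dims} this is at most $2^{2-s}L$, except perhaps for one component with $u$ maximal. Hence
\[ \sum_{E\le C}\log|\bar E|\le\eps L+s\min\{\eps,2^{2-s}\}L\le4\sqrt\eps\,L. \]
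The components outside $C$ are centralised by $C$, and $K\cap Z=1$.

Suppose that $\xi<L/8$. By Lemma~\ref{short}, an element $g\in K$ with $\|g\|\le\xi$ is determined by the automorphisms that it induces on the groups $\bar E$ with $E\le C$. Each automorphism is determined by its commutators with two generators, and these lie in $X(2\xi)$. By Lemma~\ref{normalset} there are at most $2^{16c_1\sqrt\eps\,\xi}$ such elements $g$.

For $\xi\ge L/8$ we bound $|K|$. The group $H_0$ induces $2^{O(\log^2L)}$ automorphisms of $R$ and at most $s!$ permutations of the components, and $|\mathrm{Aut}\,\bar E|\le|\bar E|^2$. So $\log|K|\le O(\log^2L)+8\sqrt\eps L$. Both estimates suffice when $\eps$ is small and $L_0$ is large.
\end{proof}

We fix $\eps$ from now on. If $E$ is dominant then $\eps L\le Lu/k$, so
\begin{equation}\label{ku}
k\le u/\eps.
\end{equation}
In the next result $N$ is the natural module of a classical group over $\bar\F_p$, and $\bar U=U\otimes_F\bar\F_p$.

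\begin{proposition}\label{cases}
If $E$ is dominant and $u$ is sufficiently large, then one of the following holds.
\begin{enumerate}
\item[(A)] $E=A_m$ and $U$ is the fully deleted permutation module over $F=\F_p$.
\item[(Q)] $E$ is a quotient of $\hat E=\SL_r(q)$, $\SU_r(q)$, $\Sp_r(q)$ or $\Omega^*_r(q)$, with $p\mid q$. Up to duality and Frobenius twist, $\bar U$ is a section of codimension at most two of $\Lambda^2N$, $S^2N$ or $N\otimes N'$, where $N'$ is a Frobenius twist of $N$ or $N^*$.
\item[(N)] $E$ is a quasisimple classical group of dimension $r=u$, and $U$ is its natural module.
\end{enumerate}
In case (Q), if $\hat E$ is unitary then $F=\F_{q^2}$, except that $F=\F_q$ for the section of $N\otimes N^*$. For the other groups $F=\F_q$, except that $F=\F_{\sqrt q}$ for $N\otimes N^{(\sqrt q)}$ and its twists and duals.
\end{proposition}

\begin{proof}
We have $\eps u\log|F|\le\log|\bar E|$, and $|\bar E|$ is large. The Landazuri--Seitz bounds \cite[Theorem~5.3.9]{KL} exclude groups of Lie type in characteristic other than $p$.

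If $\bar E=A_m$ then $u=O(m\log m)$. For large $m$, every non-trivial irreducible module for $A_m$ or its double cover has dimension at least $m(m-5)/4$, apart from the one in (A); see \cite{James} and \cite[Section~5.3]{KL}.

Let $\bar E$ be of Lie type and rank $l$ over $\F_q$, with $p\mid q$. Steinberg's theorem \cite[5.4.5--5.4.7]{KL} writes $\bar U$ uniquely as a tensor product of $h$ twists of non-trivial restricted modules. This determines $F$, and gives $|F|\ge q^{1/h}$. Thus $u/h=O(l^2)$ and $u\ge\max\{2,l\}^h$. As $u$ is large, so is $l$, whence $h\le2$ and $u=O(l^2)$. For $l>11$, the non-trivial restricted modules of dimension at most $l^3/8$ are, up to duality, $N$ and the large composition factors of $\Lambda^2N$, $S^2N$ and $N\otimes N^*$ \cite[Theorem~5.1]{Lubeck}. (In characteristic two we regard type $B_l$ as type $C_l$.) If $h=2$ then both factors must be natural or dual. The result follows.
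\end{proof}

In the rest of this section $u$ is as large as the arguments require.

\subsection{Alternating components}\label{ss:alt}

\begin{proposition}\label{alt}
Suppose that $H$ has a dominant component of type (A), and let $Q=|W|$. Then $b(H)\ge\log_Qm-2$ and $\mG(H)\le\log_Qm+O(1)$.
\end{proposition}

\begin{proof}
The lower bound follows from $|H|\ge(m/4)^m$ and $|V|\le Q^m$.

Dominance gives $\log Q=O(\log m)$, so $E$ is normal by \eqref{dims}, and $H\le S_m\times\GL(W)$. Define $\Lambda$ by $2^\Lambda=36Q|H:E|$, so that $\Lambda=O(\log^2Q)$. Vectors of $V$ are represented by colourings $f$ of $\{1,\dots,m\}$ by elements of a space of order $Q$, with sum zero, taken modulo constants if $p\mid m$.

Choose a colouring $f_i$ representing $x_i$. Let $\Pi_t$ be the common refinement of the partitions defined by $f_1,\dots,f_t$, and let $Y_t\le S_m$ be its Young subgroup. Then $|Y_t|\le2|K_t|$. An element of $K_t\cap S_m$ adds a constant to each $f_i$. So it permutes the parts of $\Pi_t$, and it lies in $Y_t$ if it fixes one of them.

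Call a part \emph{balanced} for $f$ if its $Q$ colour classes differ in size by at most one. Let $\beta_t$ be the minimum of $|(Y_t)_f|$ over all colourings, which is attained when every part is balanced. We claim that
\begin{equation}\label{bal}
|Y_{t+1}|\le2^\Lambda\beta_t\quad\text{whenever }Y_t\ne1.
\end{equation}
Start with every part balanced. If $\Pi_t$ has more than one part, recolour one point so as to unbalance some part, and then one point in another part so as to make the sum zero. If there is only one part, just correct the sum. Each change multiplies $|(Y_t)_f|$ by at most three, and at most two parts end up unbalanced. The stabiliser in $K_t\cap E$ of the resulting vector permutes the unbalanced parts and adds constants to $f$, so it has order at most $2Q\cdot9\beta_t$. Now Lemma~\ref{basic}(iv) gives \eqref{bal}.

Let $a_t$ be the largest size of a part of $\Pi_t$. Suppose that $f_{t+1}$ splits some part into colour classes, the largest of size $n_1$ and the smallest of size $n_2\le a_t/Q$. Put $D=n_1-n_2$, and move points one at a time from the first class to the second. If $D\ge2$, each of the first $\lceil(D-1)/4\rceil$ moves multiplies the order of the Young subgroup by at most $1-D/(2n_1)$. So \eqref{bal} gives $D\le4\sqrt{\Lambda n_1}$, and hence
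\[ \sqrt{a_{t+1}}\le\sqrt{a_t/Q}+4\sqrt\Lambda. \]
It follows that $a_t\le225\Lambda$ when $t=\lceil\log_Qm\rceil$.

Choose a constant $Q_0$ such that $Q>\max\{225\Lambda,4\Lambda^2\}$ whenever $Q\ge Q_0$. If $Q\ge Q_0$ then $\beta_t=1$, so $|Y_{t+1}|\le2^\Lambda$. If $Q<Q_0$, then $\Lambda$ and $a_t$ are bounded, and \eqref{bal} shows that each further step splits all but at most $\Lambda$ of the non-singleton parts. So after $a_t$ further steps the Young subgroup has bounded order.

In either case we reach $t\le\log_Qm+O(1)$ with $|Y_t|=O(2^\Lambda)$, and then $|K_t|\le|H:E|\,m\,|Y_t|\le2^{O(\log^2m)}$. Let $g=(\sigma,c)\in K_t\setminus Y_t$. We have $\|g\|\ge m/2-2$, for the following reasons.
\begin{itemize}
\item If $c$ is not scalar, this follows from \eqref{nu}.
\item If $c\ne1$ is scalar, then the $c$-eigenspace of $\sigma$ on the permutation module has dimension at most $m/2$.
\item If $c=1$, then $\sigma$ has no fixed points.
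\end{itemize}
So these elements contribute less than $1/2$ to the sum in Lemma~\ref{basic}(i).

If $Q<Q_0$ then $|K_{t+1}|\le|Y_t|+1=O(1)$, and we are done. Otherwise $Y_t$ moves at most $2\Lambda<m$ points. A random colouring of sum zero is injective on these with probability greater than $1/2$, and then no non-identity element of $Y_t$ fixes its vector. Hence $K_t$ has a regular orbit, and $K_{t+1}=1$.
\end{proof}

\subsection{Classical components on tensor squares}\label{ss:quad}

For $g\in\GL(N)$, let $\gamma(g)$ be the codimension in $\End(N)$ of the centraliser of $g$.

\begin{lemma}\label{gamma}
\begin{enumerate}
\item[(i)] The rank of $g-1$ is at least $\gamma(g)$ on $N\otimes N'$, and at least $\gamma(g)/2-2r$ on $\Lambda^2N$ and on $S^2N$.
\item[(ii)] We have $\sum_{g\in\hat E}q^{-\theta\gamma(g)}\le q^{O(r)}$, where $\theta=1$ for $\SL_r(q)$ and $\SU_r(q)$, and $\theta=1/2$ for $\Sp_r(q)$ and $\Omega_r^*(q)$.
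\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\langle g\rangle$-modules $X$ and $Y$ we have $\dim\Hom_g(X,Y)=\sum_{\lambda,i}x_{\lambda i}y_{\lambda i}$, where $x_{\lambda i}$ and $y_{\lambda i}$ count the Jordan blocks with eigenvalue $\lambda$ and size at least $i$. By the Cauchy--Schwarz inequality, the fixed space on $N\otimes N'$ has dimension at most $r^2-\gamma(g)$.

Now write $N=\bigoplus N_i$ as a sum of Jordan blocks. Then $\Lambda^2N=\bigoplus\Lambda^2N_i\oplus\bigoplus_{i<j}N_i\otimes N_j$, and the fixed space on $\Lambda^2N_i$ has dimension at most $\dim N_i$. So the fixed space on $\Lambda^2N$ has dimension at most $(r^2-\gamma(g))/2+r$. The same argument applies to $S^2N$.

(ii) Let $\mathbf G$ be the corresponding connected algebraic group. The centraliser formulae of \cite[Theorems~3.1 and~4.2]{LSeitz}, together with the Jordan decomposition, give $\dim g^{\mathbf G}\le\theta\gamma(g)+O(r)$. A connected group over $\F_q$ of dimension $D$ and rank at most $r$ has at least $q^{D-r}$ rational points. So the class of $g$ in $\mathbf G(q)$ has size at most $q^{\theta\gamma(g)+O(r)}$. Finally, $\mathbf G(q)$ has $O(q^r)$ classes~\cite{FG}.
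\end{proof}

\begin{proposition}\label{quad}
If $H$ has a dominant component of type (Q), then $\mG(H)=O(1)$.
\end{proposition}

\begin{proof}
Here $\log|U|\ge\frac14r^2\log q$. So $k=O(1)$, the group $E$ is normal, and $|H:E|\le q^{O(1)}$.

If $1\ne g\in C_H(E)$ then $\|g\|\ge\log|U|$. If $g\notin C_H(E)$, then $X(2\|g\|)$ contains a non-trivial class of $\bar E$, and this has size at least $q^{r/2}$ \cite[Theorem~5.2.2]{KL}. So Lemma~\ref{normalset} shows that $r\log q=O(\|g\|)$ for all $g\ne1$. By Lemma~\ref{basic}(ii), it is enough to prove that $|K_2|\le q^{O(r)}$.

Lemma~\ref{gamma}(i) and the description of $F$ in Proposition~\ref{cases} give
\begin{equation}\label{half}
\|g\|\ge k\bigl(\gamma(g)/2-O(r)\bigr)\log q\qquad(g\in\hat E).
\end{equation}
They also give $\|g\|\ge(\theta\gamma(g)-O(r))\log q$, with one exception: $\hat E=\SL_r(q)$, $k=1$, and $V$ is the space of alternating, symmetric ($p$ odd) or Hermitian forms. Outside this case, Lemma~\ref{gamma}(ii) yields a vector $y$ with $|E_y|\le q^{O(r)}$, and so $|K_1|\le q^{O(r)}$.

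In the exceptional case, some $\GL_r(q)$-orbit of forms of maximal rank contains a proportion of $V$ that is bounded away from zero. Hence the $E$-orbit of $x_1$ has length at least $|V|q^{-O(1)}$. The proportion of forms with a radical of dimension $\kappa$ is at most $4q^{-\kappa(\kappa-1)/2}$, so the radical of $x_1$ has bounded dimension.

Therefore $K_1$ has a subgroup $Y$ of index at most $q^{O(r)}$ which is the image of the group $\Sp$, $\Omega$ or $\SU$ of a complement to the radical. By \eqref{half} and Lemma~\ref{gamma}(ii), applied over $\F_{\sqrt q}$ in the unitary case, $\sum_{g\in Y}2^{-\|g\|}\le q^{O(r)}$. Now Lemma~\ref{basic}(i) and (iv) give $|K_2|\le q^{O(r)}$.
\end{proof}

\subsection{Small subgroups of tensor products}\label{ss:tensor}

In this subsection $U$ and $W$ are arbitrary spaces over $F=\F_q$, of dimensions $r$ and $k$, and $V=\Hom_F(W,U)$. The group $\GL(U)$ has about $q^{2rs}$ elements for which $g-1$ has small rank $s$. The next lemma says that in a small subgroup the exponent is nearly halved. Its proof is the maximisation argument familiar from Harder--Narasimhan filtrations.

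\begin{lemma}\label{count}
Let $r\ge20$ and let $J\le\GL(U)$ have order at most $q^{r^2/400}$. Then for every $s$, at most $q^{1.1rs}$ elements $g\in J$ have $\operatorname{rank}(g-1)=s$.
\end{lemma}

\begin{proof}
For a subspace $Y$ put $f(Y)=\log_q|J_{(Y)}|$, where $J_{(Y)}$ is the pointwise stabiliser. Then $f(Y)\le r\codim Y$. Since $J_{(Y)}J_{(Y')}\subseteq J_{(Y\cap Y')}$ and $J_{(Y)}\cap J_{(Y')}=J_{(Y+Y')}$, we have
\[ f(Y)+f(Y')\le f(Y\cap Y')+f(Y+Y'). \]
Choose $Y_0$ to maximise $f(Y)-\frac r{20}\codim Y$. Comparison with $U$ shows that $\codim Y_0\le r/20$.

Let $Y$ have codimension $s$, and let $i=\codim(Y+Y_0)$. Then $Y\cap Y_0$ has codimension $s-i$ in $Y_0$, so
\[ f(Y)\le f(Y+Y_0)+f(Y\cap Y_0)-f(Y_0)\le ri+\tfrac r{20}(s-i). \]
The annihilator of $Y$ has a basis with $i$ members in the annihilator of $Y_0$. So for given $i$ there are at most $q^{ri/20+r(s-i)}$ choices of $Y$. Taking $Y=C_U(g)$, the number of elements $g$ is at most $(s+1)q^{1.05rs}\le q^{1.1rs}$.
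\end{proof}

For $K\le\GL(U)\otimes\GL(W)$, let $K^U$ and $K^W$ be the groups of all first and all second entries of pairs representing elements of $K$. Each has order at most $q|K|$.

\begin{lemma}\label{twokernel}
Let $h=\min\{r,k\}\ge50$, and let $K\le\GL(U)\otimes\GL(W)$ have order at most $q^{h^2/500}$. Suppose that the subgroups $A=\{(a,1)\in K\}$ and $B=\{(1,c)\in K\}$ are both $(D,1/100)$-thin. Then $\sum_{g\in K}2^{-\|g\|}=O(D)$.
\end{lemma}

\begin{proof}
The elements with $\|g\|\ge L/50$ contribute at most $1$. Let $g=(a,c)$ be any other element. By \eqref{nu}, $\nu(a)<r/50$ and $\nu(c)<k/50$, so the eigenvalues of the largest eigenspaces lie in $F$. These eigenvalues are equal, since a map fixed by $g$ sends each eigenspace of $c$ into the corresponding eigenspace of $a$. After scaling, $a-1$ has rank $s'<r/50$ and $c-1$ has rank $s<k/50$. Put $w=ks'+rs$.

A fixed map $y$ satisfies $(a-1)y=y(c-1)$. So it sends $\ker(c-1)$ into $\ker(a-1)$, and $\im(c-1)$ into $\im(a-1)$. These are $s'(k-s)$ and $s(r-s')$ linear conditions, and the two spaces of conditions meet in dimension at most $ss'$. Thus
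\[ \|g\|\ge(w-3ss')\log q\ge0.97\,w\log q. \]

Fix $s$ and $s'$. By Lemma~\ref{count}, applied to $K^U$, there are at most $q^{1.1rs'}$ choices for $a$. Two elements with the same $a$ differ by an element $g'\in B$ with $\|g'\|\le2rs\log q$. So there are at most $Dq^{1.1rs'+w/50}$ elements $g$. By symmetry there are also at most $Dq^{1.1ks+w/50}$. Since
\[ \min\{rs',ks\}\le\sqrt{(ks')(rs)}\le w/2, \]
their number is at most $Dq^{0.57w}$. The sum is therefore at most $1+D\sum_{s,s'\ge0}q^{-0.4(ks'+rs)}=O(D)$.
\end{proof}

When $A$ is not thin we use a different distribution of vectors.

\begin{lemma}\label{onesided}
Let $k\ge50$, and let $K\le\GL(U)\otimes\GL(W)$ have order at most $q^{k^2/500}$. Suppose that $K$ fixes maps $x_1,\dots,x_t$, that $x_1$ is injective, and that their images span a subspace $S$ of codimension $j\le k/40$ in $U$. Then $K$ has a regular orbit on $V$.
\end{lemma}

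\begin{proof}
Choose a subspace $W_1\le W$ of codimension $j$ and a map $z\in\End(W)$, uniformly and independently. Let $y$ agree with $x_1z$ on $W_1$, and map a complement of $W_1$ onto a complement of $S$.

Suppose that $(a,c)\in K_y$. Then $a$ preserves $S$, so $c$ preserves $W_1=y^{-1}(S)$. From $ax_1=x_1c$ and $ay=yc$, and the injectivity of $x_1$, we get
\begin{equation}\label{comm}
(cz-zc)W_1=0.
\end{equation}
Moreover $c$ determines $a$, because $U=S+yW$. So it suffices to show that the expected number of non-scalar $c\in K^W$ satisfying \eqref{comm}, counted modulo scalars, is less than $1$.

If $\nu(c)>k/20$, then $z\mapsto cz-zc$ has rank greater than $k^2/20$ by \eqref{nu}. Restricting to $W_1$ lowers this rank by at most $jk$. So \eqref{comm} has probability at most $q^{-k^2/40}$.

Otherwise we scale $c$ so that $e=c-1$ has rank $s$, with $1\le s\le k/20$. Write $\dim eW_1=s-i$. This means that the annihilators of $W_1$ and $\ker e$ meet in dimension $i$, which has probability at most $q^{-i(k-j-s)}$. Given $W_1$, equation \eqref{comm} forces
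\[ z(W_1\cap\ker e)\subseteq\ker e\quad\text{and}\quad z(eW_1)\subseteq\im e. \]
As in the previous proof, these amount to at least $(2s-i)(k-j-s)-s^2$ independent linear conditions on $z$. Summing over $i$, the probability of \eqref{comm} is at most
\[ (s+1)q^{-2s(k-j-s)+s^2}\le(s+1)q^{-1.8ks}. \]
By Lemma~\ref{count}, the expected number is at most $q^{k^2/400-k^2/40}+\sum_{s\ge1}(s+1)q^{-0.7ks}<1$.
\end{proof}

\subsection{Classical components on natural modules}\label{ss:nat}

Let $E$ be a dominant component of type (N), and now write $q=|F|$. By \eqref{dims} and \eqref{ku}, $E$ has at most two conjugates in $H$, and it is normal if $k<r$. The index of $E$ in its normaliser in $\GL(U)$ is $q^{O(1)}$. Hence
\[ |H:H^\circ|\le2\log q\quad\text{and}\quad|H:E|\le q^{k^2+O(1)}. \]
Let $S_t\le U$ be the span of the images of $x_1,\dots,x_t$, and let $j_t=\codim S_t$. Then $E\cap K_t=E_{(S_t)}$.

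\begin{lemma}\label{witt}
Let $S\le U$ have codimension $j$.
\begin{enumerate}
\item[(i)] If $E=\SL(U)$ and $j\ge1$, then $|E_{(S)}|\le q^{jr}$, and $E_{(S)}$ has an orbit on $U$ of length at least $q^{r-1}$.
\item[(ii)] If $E\ne\SL(U)$, then $|E_{(S)}|\le q^{j^2}$, and $E_{(S)}$ is $(1,2j/k)$-thin.
\item[(iii)] If $j\ge10$, then $E_{(S)}$ has an orbit on $U$ of length at least $q^{j/2}$. If $j\ge15$, then $|E_{(S)}|\ge q^{j^2/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use the transvections fixing a hyperplane that contains $S$. In (ii), each $g\in E_{(S)}$ has $g-1\in\Hom(U/S,S^\perp)$. At most $q^{2js}$ such maps have rank at most $s$, and $\|g\|=ks\log q$ if the rank is $s$.

For (iii) we may assume that $E$ preserves a form. Choose $v\notin S+S^\perp$ if possible, and otherwise choose $0\ne v\in S^\perp$. By the Chevalley--Warning bound, at least $q^{j-2}$ vectors $v'\in v+S^\perp$ have the same quadratic or Hermitian norm as $v$; there is no condition in the symplectic case. At most one of these lies in $S$. By Witt's theorem the others are images of $v$ under isometries fixing $S$ pointwise. Since $E$ has index at most $\max\{4,q+1\}$ in the isometry group, the orbit of $v$ has length at least $q^{j-5}\ge q^{j/2}$. The last claim follows by fixing vectors in turn.
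\end{proof}

\begin{lemma}\label{first}
Let $E=\SL(U)$. If $k<r$ then $x_1$ is injective, and if $k\ge r$ then $j_1\le2$.
\end{lemma}

\begin{proof}
If $k<r$, the injective maps form a single orbit of the normal subgroup $E$. This contains more than half of $V$, so it is the unique longest orbit of $H$.

Suppose that $k\ge r$, and put $j=j_1$. Choose a subspace $Y\le\ker x_1$ of dimension $k-r$, and let $\omega$ be the length of its orbit under $H^\circ$. Then $\ker x_1$ has at most $4q^{j(r-j)}\omega$ images under $H^\circ$, and each is the kernel of at most $q^{r(r-j)}$ maps. So the $H$-orbit of $x_1$ has length at most $8q^{r^2-j^2}\omega\log q$. On the other hand, a map with kernel $Y$ has an orbit of length at least $|\SL(U)|\,\omega\ge q^{r^2-1}\omega/2$. Hence $j\le2$.
\end{proof}

\begin{lemma}\label{span}
For each fixed $\eta>0$ there is some $t\le r/k+O(1)$ with $|K_t|\le q^{\eta k^2}$. Here the implied constant depends on $\eta$.
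\end{lemma}

\begin{proof}
Put $\iota_t=\log_q|K_t:E\cap K_t|$. This is non-increasing, and $\iota_0=O(k^2)$. By Lemma~\ref{basic}(iv), every $y\in V$ satisfies
\begin{equation}\label{loss}
|E_{(S_{t+1})}|\le q^{\iota_t-\iota_{t+1}}|E_{(S_t+yW)}|.
\end{equation}
Write $j_t-j_{t+1}=k-\delta_t$. We can choose $y$ so that $S_t+yW$ is spanned by $S_{t+1}$ and any $\delta_t$ further vectors, and we take these successively from longest orbits.

While $j_t\ge2k+10$, Lemma~\ref{witt}(iii) and \eqref{loss} give $\delta_tk/2\le\iota_t-\iota_{t+1}$. The sum of these $\delta_t$ is therefore $O(k)$, and after $r/k+O(1)$ steps we have $j_t<2k+10$. If $E\ne\SL(U)$ then $|K_t|\le q^{O(k^2)}$.

If $E=\SL(U)$, then Lemma~\ref{witt}(i) and \eqref{loss} give $\min\{\delta_t,j_{t+1}\}(r-1)\le\iota_t-\iota_{t+1}$. So as long as $j_{t+1}(r-1)>\iota_0$, the $\delta_t$ sum to at most $\iota_0/(r-1)$, which is $O(k)$ by \eqref{ku}. After $O(1)$ more steps we have $j_t(r-1)\le\iota_0$, and again $|K_t|\le q^{O(k^2)}$.

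By Lemma~\ref{basic}(iii), it remains to show that $b(K_t)=O(1)$ at this stage. Suppose that $k\le r$. Take an injective map $y$, and generators $z_1,z_2$ of the algebra $\End(W)$. If $(a,c)$ fixes $y$, $yz_1$ and $yz_2$, then $c$ is scalar, and we may take $c=1$. Another $\lceil j_t/k\rceil=O(1)$ maps extend $S_t$ to $U$, and so force $a=1$.

If $k>r$, the dual argument applies, using $\lceil k/r\rceil=O(1)$ maps with no common kernel. In both cases the remaining group has order at most $|H:H^\circ|$, so it has bounded base size by \eqref{min} and Lemma~\ref{basic}(ii).
\end{proof}

\begin{proposition}\label{nat}
Suppose that $L\ge L_0$, that $H$ has a dominant component, and that all its dominant components are of type (N). Then one of them satisfies $b(H)\ge r/k-10$ and $\mG(H)\le r/k+O(1)$.
\end{proposition}

\begin{proof}
If some dominant component is special linear with $k<r$, let it be $E$. Otherwise let $E$ be any dominant component. By Lemma~\ref{witt}(iii), the images of the maps in a base span a subspace of codimension less than $10$. This gives the lower bound.

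By \eqref{min}, \eqref{ku} and Lemma~\ref{basic}(ii), it suffices to reach $|K_t|\le q^{O(k)}$ in $r/k+O(1)$ steps. If $k$ is bounded then Lemma~\ref{span} does this, so assume that $k$ is large.

Suppose that there is a second dominant component $E'$, with parameters $r'$, $k'$ and $q'$. Then $r'\le k\le r/\eps$ and $r\le k'\le r'/\eps$. So $r,k,r',k'$ agree up to constant factors, as do $\log q$ and $\log q'$. By \eqref{dims} there is no third dominant component, and so $EE'\trianglelefteq H$. Its centraliser lies in some $\GL_h(F'')$, where $F''\supseteq F$ and $L=hrr'\log|F''|$. Thus $h=O(1)$ and $|F''|\le q^{O(1)}$. Allowing for outer automorphisms of $E'$, we get
\begin{equation}\label{index}
|C_H(E):E'|\le q^{O(1)}.
\end{equation}

Apply Lemma~\ref{span} with a sufficiently small absolute constant $\eta$, taking $t\ge1$, and put $K=K_t\cap H^\circ$. Then $|K|\le q^{\min\{r,k\}^2/500}$. By Lemma~\ref{witt}(iii) we also have $j_t\le k/400$, and the corresponding codimension for $E'$, if $E'$ exists, is at most $k'/400$.

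If $E=\SL(U)$ and $k<r$, then Lemmas~\ref{first} and~\ref{onesided} show that $K$ has a regular orbit. So $|K_{t+1}|\le2\log q$, as required.

Otherwise, each dominant component meets $K_t$ in a $(q^{O(k)},1/200)$-thin subgroup. For a component preserving a form this is Lemma~\ref{witt}(ii). For a special linear component, the intersection has order $q^{O(k)}$ by Lemmas~\ref{first} and~\ref{witt}(i).

Let $A$ and $B$ be as in Lemma~\ref{twokernel}. Since $|A:E\cap K_t|\le q^{O(1)}$, the group $A$ is $(q^{O(k)},1/100)$-thin by \eqref{coset}. The same holds for $B\le C_H(E)$. If $E'$ exists this follows from \eqref{index} and \eqref{coset}, and if not it follows from Proposition~\ref{thin} with $C=C_H(E)$. Now Lemma~\ref{twokernel} and Lemma~\ref{basic}(i) and (iv) give $|K_{t+1}|\le q^{O(k)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
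We may assume that $H\ne1$ and $L\ge L_0$.

If $H$ has no dominant component, then $K_1$ is $(1,1/100)$-thin by Proposition~\ref{thin}. Its non-identity elements then have $\|g\|\ge100$, and they contribute at most $\sum_{i\ge100}2^{(i+1)/100-i}<1$ to the sum in Lemma~\ref{basic}(i). So $K_2=1$.

Suppose that some dominant component has bounded $u$. Then $k$ and the number of components are bounded, by \eqref{ku} and \eqref{dims}. So $|H|\le|F|^{O(1)}$, and $\mG(H)=O(1)$ by \eqref{min} and Lemma~\ref{basic}(ii).

Otherwise Proposition~\ref{cases} applies to every dominant component, and the theorem follows from Propositions~\ref{alt}, \ref{quad} and~\ref{nat}. In the last of these, if $E$ is not normal then $k\ge r$, and so $\mG(H)=O(1)$.
\end{proof}

\section{Greedy bases of imprimitive linear groups}\label{sec:imprim}

Our examples are iterated wreath products. We control their base sizes by counting regular orbits, a standard method which is also used in~\cite{RT}. Let $g(K)$ denote the \emph{least} length of a greedy base for a linear group $K$. Clearly $g(K\times K')\ge g(K)$ for the action on a direct sum.

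\begin{lemma}\label{wreath}
Let $A\le\GL(X)$, and let $x$ lie in a longest orbit of $A\wr S_r$ on $X^r$. Then some coordinate of $x$ lies in a longest orbit of $A$, and every $A$-orbit of length at least $|X|/r$ contains a coordinate of $x$. Moreover, $g(A\wr S_r)\ge g(A)$.
\end{lemma}

\begin{proof}
Suppose that $a_O$ coordinates of $x$ lie in the $A$-orbit $O$. The orbit of $x$ has length $r!\prod_O|O|^{a_O}/a_O!$. Its stabiliser is conjugate to $\prod_OA_O\wr S_{a_O}$, where $A_O$ is the stabiliser of a vector in $O$.

If $a_O=0$, then moving one coordinate from $O'$ to $O$ shows that $a_{O'}\le|O'|/|O|$ for every $O'\ne O$. Thus every orbit that is used is at least as long as $O$, and summing gives $r<|X|/|O|$. This proves the first two claims.

For the last, let $A\ne1$, and let $O$ be a longest orbit with $a_O\ge1$. By induction on $|A|$, every greedy base starting with $x$ has length at least $1+g(A_O\wr S_{a_O})\ge1+g(A_O)\ge g(A)$.
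\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $H_0=\{\pm1\}$ act on $V_0=\F_{131}$, and for $j\ge1$ let $H_j=H_{j-1}\wr S_{r_j}$ act on $V_j=V_{j-1}^{r_j}$. Write $n_j=|V_j|$, and let $\kappa_j$ be the number of orbits of $H_j$ on $V_j$. We take
\[ r_1=131,\qquad r_j=n_{j-2}\,\kappa_{j-1}\quad(j\ge2). \]
Each $H_j$ is irreducible, so $G_j=V_j\rtimes H_j$ is primitive of degree $n_j$.

We have $\kappa_j=\binom{\kappa_{j-1}+r_j-1}{r_j}$ and $2\le\kappa_{j-1}\le r_j$, so $r_j<\kappa_j\le4^{r_j}$. Also $n_{j-1}\le2^{r_j}$: this is clear for $j=1$, and for $j\ge2$ we have $\log n_{j-1}=r_{j-1}\log n_{j-2}\le r_j$. Hence $r_{j+1}\le8^{r_j}$, and $\log^*n_j\le j+O(1)$.

Let $\rho_j$ be the number of regular orbits of $H_j$ on $V_j^2$. Then $\rho_0=8580\ge64r_1$ and $\rho_j=\binom{\rho_{j-1}}{r_j}$. If $\rho_{j-1}\ge64r_j$, then $\rho_j\ge64^{r_j}\ge64r_{j+1}$. So every $\rho_j$ is positive, and $b(G_j)\le3$.

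Finally, let $j\ge2$ and let $x$ lie in a longest orbit of $H_j$. There are $n_{j-1}/n_{j-2}$ vectors in $V_{j-1}$ whose first coordinate is $0\in V_{j-2}$. One of them therefore lies in an $H_{j-1}$-orbit $O$ of length at least $n_{j-1}/(n_{j-2}\kappa_{j-1})=n_{j-1}/r_j$. By Lemma~\ref{wreath}, $x$ has a coordinate in $O$.

Thus, up to conjugacy, the stabiliser of $x$ has a direct factor $A_O\wr S_a$ with $A=H_{j-1}$ and $a\ge1$. In turn $A_O$ has a direct factor $H_{j-2}\wr S_{a'}$ with $a'\ge1$. Two more applications of Lemma~\ref{wreath} give $g(H_j)\ge1+g(H_{j-2})$. So every greedy base for $G_j$ has length at least $j/2\ge\frac12\log^*n_j-O(1)$.
\end{proof}

\end{document}
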